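# The exact coefficient lattices of the logarithmic formality morphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the abelian group generated by the coefficients of the logarithmic formality morphism, in every order and in arities 0, 1 and 2. In arity 2 this proves a conjecture of Banks, Panzer and Pym. The main tool is a closed formula for the logarithmic weight of every graph that occurs in the quantization of linear Poisson structures.

## 1. Introduction

Put $\tau=2\pi i$, let $\mathbb H$ be the upper half-plane, and let
$$\omega(x,z)=\tau^{-1}\,d\log\frac{x-z}{\bar x-z}$$
be Kontsevich's logarithmic propagator [K]. A *graph of type $(n,m)$* is a directed graph with $n$ internal vertices and $m$ ordered boundary vertices. It has no loops and no parallel edges of the same direction, and no edge starts at a boundary vertex. If $\Gamma$ has $2n+m-2$ edges, its *weight* is
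$$\varpi(\Gamma)=\int_{\mathrm{Conf}_{n,m}}\Omega_\Gamma,\qquad \Omega_\Gamma=\bigwedge_{x\to z}\omega(x,z).$$
Here $\mathrm{Conf}_{n,m}$ is the space of $n$ points in $\mathbb H$ and $m$ ordered points in $\mathbb R$, modulo $\mathbb R_+\ltimes\mathbb R$.

Alekseev, Rossi, Torossian and Willwacher [ARTW] proved that these integrals exist and are the coefficients of a globalizable formality morphism $\mathcal U^{\log}$. One motivation was that this morphism should have better arithmetic properties than Kontsevich's original one.

Let $W_{n,m}\subset\mathbb C$ be the group generated by the weights of type $(n,m)$. These are the coefficients of the $m$-differential operators in $\mathcal U^{\log}_n$. A *star graph* is a graph of type $(n,2)$ with two edges starting at each internal vertex. The weights of star graphs occur at order $\hbar^n$ in the star product, and they generate a subgroup $W_n^\star\subset W_{n,2}$.

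Let $Z_n$ be the $\mathbb Z$-span of the multiple zeta values
$$\zeta(k_1,\dots,k_r)=\sum_{j_1>\dots>j_r\ge1}j_1^{-k_1}\cdots j_r^{-k_r},\qquad k_1\geq 2,\quad \textstyle\sum k_i=n,$$
with $Z_0=\mathbb Z$ and $Z_1=Z_{-1}=0$. Then $Z_aZ_b\subset Z_{a+b}$. Put
$$L_n=\tau^{-n}Z_n,\qquad \widetilde L_n=L_n+\tfrac12L_{n-1}.$$

### Best previous results

* Banks, Panzer and Pym [BPP, Theorem 1.2] proved
$$W_{n,m}\subset \widetilde L_{n+m-2}\quad(m>0),\qquad W_{n,0}\subset\widetilde L_{n-1}.\tag{1}$$
They conjectured that $W_n^\star=\widetilde L_n$ [BPP, Conjecture 1.4], and checked this by computer for $n\le9$.
* Ritland [Ri] proved this equality after tensoring with $\mathbb Q$, and also after summing over all $n$. Assuming the conjectured basis in weight 5, Ritland showed that the graphs used there do not suffice over $\mathbb Z$ for $n=5$.
* Baba [Ba, Theorem 1.2] proved an integral statement with a quadratic loss in the order: $\widetilde L_n\subset W^\star_{n'}$ for an explicit $n'=n^2/4+O(n)$.

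### New results

**Theorem A.** *For every $n\ge0$,*
$$W_{n,2}=W_n^\star=\widetilde L_n,\qquad W_{n+1,1}=W_{n+1,0}=L_n .$$
*In particular, the Banks–Panzer–Pym conjecture holds.*

No transcendence conjecture is used. We do not determine $W_{n,m}$ for $m\ge3$, where (1) is not always sharp: $W_{1,3}=\frac16\mathbb Z$, whereas $\widetilde L_2=\frac1{24}\mathbb Z$.

A *Lie graph* is a star graph with at most one edge ending at each internal vertex. These are the graphs that occur for linear Poisson structures. We show that they already generate $\widetilde L_n$, and we evaluate all of them.

Place the boundary vertices at $0$ and $1$. A *tree* is either a leaf, $0$ or $1$, or an expression $[S,S']$. The latter denotes a new internal vertex, the root, whose first and second edges go to the roots of the trees $S$ and $S'$. For $k\geq2$, the *wheel* $\mathrm{Wh}(T_1,\dots,T_k)$ has internal vertices $z_j$, $j\in\mathbb Z/k$, in addition to those of the trees. The first edge of $z_j$ goes to the root of $T_j$, and the second goes to $z_{j+1}$.

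We order edges vertex by vertex and give $\mathbb H^n$ its complex orientation. Every Lie graph is a *product* of trees and wheels, meaning their union along $\{0,1\}$. The weight of a product is the product of the weights.

For functions on the lower half-plane, and for their boundary values on $(0,1)$, put
$$Af(w)=\int_w^1 f(t)\frac{dt}{t},\qquad Bf(w)=\int_0^wf(t)\frac{dt}{1-t}.$$
On $(0,1)$ the kernels of $A$ and $B$ are, respectively,
$$K_0(s,t)=\frac{\mathbf 1_{s<t}}{t},\qquad K_1(s,t)=\frac{\mathbf 1_{t<s}}{1-t}.$$
Attach functions $p_T,q_T$ to each tree as follows. For leaves, $(p_0,q_0)=(1,0)$ and $(p_1,q_1)=(0,1)$. For $T=[S,S']$,
$$f_T=p_Sq_{S'}-q_Sp_{S'},\qquad p_T=-Bf_T,\qquad q_T=Af_T .$$

**Theorem B.** *For a tree or wheel with $n\ge 1$ internal vertices,*
$$\tau^n\varpi(T)=\lim_{w\to\infty,\ \operatorname{Im}w\le0}\big(p_T(w)+q_T(w)\big),$$
$$\tau^n\varpi(\mathrm{Wh}(T_1,\dots,T_k))=\int_{(0,1)^k}\prod_{j\in\mathbb Z/k}\Big(p_{T_j}(t_j)K_0(t_j,t_{j+1})+q_{T_j}(t_j)K_1(t_j,t_{j+1})\Big)\,dt .$$

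For example, $[0,1]$, $[0,[0,1]]$ and $\mathrm{Wh}(0,1)$ have weights $\frac12$, $\frac1{12}$ and $-\frac1{24}$. Previously there was an algorithm for individual graphs [BPP], and there were formulas for special families (see [BPP, Ri, Ro]).

Let $\zeta^\star$ be defined like $\zeta$, with weak inequalities between the summation indices.

**Corollary C.** *If $k_1\ge3$ and $\sum k_i=n$, then $\tau^{-n}\zeta^\star(k_1,\dots,k_r)$ is the weight of a single Lie graph with $n$ internal vertices.*

Integrating one vertex at a time by single-valued primitives and residues is a method from [S, BPP, Ri]. The link between $A,B$ and $\zeta^\star$ is due to Yamamoto [Y].

## 2. Integrating out one vertex

Let $\mathcal O$ be the algebra of functions that are continuous on $\{\operatorname{Im}w\le0\}\setminus\{0,1\}$, holomorphic in the interior, and bounded by a constant times a power of
$$\lambda(w)=1+\big|\log|w|\big|+\big|\log|w-1|\big|.$$
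It is stable under $A$ and $B$. We omit wedge signs and write
$$e_a(t)=\frac{dt}{\tau(t-a)},\qquad \mu(z)=\omega(z,0)\,\omega(z,1),\qquad z^-=\operatorname{Re}z-i|\operatorname{Im}z|.$$

**Convergence.** For a star graph $\Gamma$ and $h_j\in\mathcal O$, the form $\prod_jh_j(\bar z_j)\,\Omega_\Gamma$ is absolutely integrable. Indeed, $\Omega_\Gamma$ extends regularly to the compactified configuration space [ARTW, Theorem 2]. The functions $|z_j|$ and $|z_j-1|$ are ratios of distances between marked points. In a corner chart, each is therefore a Laurent monomial in the boundary coordinates $r_i$ times a positive continuous function. Hence $\lambda(z_j)=O(1+\sum|\log r_i|)$, and every power of this is integrable. So we may integrate vertex by vertex.

**Stokes' formula.** Let $E\subset\mathbb C$ be finite and let $\Theta=\varphi\,dz$. Suppose that, away from $E$, the function $\varphi$ is continuous on $\mathbb C$, smooth on $\mathbb H$, and holomorphic on the lower half-plane. If $d\Theta$ is integrable on $\mathbb H$, then
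$$\int_{\mathbb H}d\Theta=\lim_{\epsilon\to0}\Big(\oint_{|z|=1/\epsilon}\Theta-\sum_{p\in E}\oint_{|z-p|=\epsilon}\Theta\Big).\tag{2}$$
This follows by adding Stokes' formulas for the two half-planes, since the integrals over $\mathbb R$ cancel.

In particular, let $G\in\mathcal O$, and let $\rho$ be a rational 1-form with simple poles that is regular at infinity. Suppose that $G$ extends continuously to $p^-$ for each pole $p$. Taking $\Theta=G(z^-)\rho$ gives
$$\int_{\mathbb H}dG(\bar z)\wedge\rho=-\tau\sum_pG(p^-)\operatorname{Res}_p\rho.\tag{3}$$
In all our uses of (3), the integrand is, up to logarithms, $O(|z-p|^{-1})$ at finitely many points $p$ and $O(|z|^{-3})$ at infinity. It is therefore integrable.

**Lemma 1.** *Let $h\in\mathcal O$, let $a\in\{0,1\}$, and let $x$ vary in $\mathbb H$. Let $b$ be the constant $1-a$, or a second variable in $\mathbb H\setminus\{x\}$, or $x$ itself. Then the fibre integral over $z\in\mathbb H$ is*
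$$\int_z h(\bar z)\,\omega(z,a)\,\omega(z,b)\,\omega(x,z)=\omega(x,a)\int_a^{\bar x}he_b+\omega(x,b)\int_{\bar x}^{\bar b}he_a,$$
*where the last term is omitted if $b=x$.*

*Proof.* Put $w=\bar z$ and $\theta_{uv}=\tau^{-1}d\log(u-v)$. Arnold's relation $\theta_{uv}\theta_{uv'}=(\theta_{uv}-\theta_{uv'})\theta_{vv'}$ gives
$$\omega(z,a)\omega(z,b)=\theta_{za}\theta_{zb}+\theta_{wb}(\theta_{za}-\theta_{ab})-\theta_{wa}(\theta_{zb}-\theta_{ab}).\tag{4}$$
Neither the first term nor $\omega(x,z)=\theta_{zx}-\theta_{z\bar x}$ contains $dw$. So the first term does not contribute.

For the second term, the same relation gives
$$(\theta_{za}-\theta_{ab})\,\omega(x,z)=\theta_{za}\,\omega(x,a)+\theta_{zx}(\theta_{ab}-\theta_{ax})+\theta_{z\bar x}(\theta_{a\bar x}-\theta_{ab}).$$
Along the fibre this is a rational 1-form in $z$ whose coefficients are 1-forms on the base. Its three residues add up to zero, so it is regular at infinity. Apply (3) with $G(w)=\int_{\bar x}^whe_b$. The poles $x$ and $\bar x$ contribute nothing, because $G(\bar x)=0$. The pole $a$ contributes $\omega(x,a)\int_a^{\bar x}he_b$.

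If $b\ne x$, the third term of (4) is treated in the same way, with $a$ and $b$ exchanged. If $b=x$, then
$$(\theta_{zx}-\theta_{ax})\,\omega(x,z)=(\theta_{zx}-\theta_{z\bar x})(\theta_{ax}-\theta_{x\bar x}).$$
This has poles only at $x$ and $\bar x$, so it contributes zero. ∎

For $(a,b)=(0,1)$, Lemma 1 and (4) give
$$\int_zh(\bar z)\mu(z)\,\omega(x,z)=\tau^{-1}\big(-Bh(\bar x)\,\omega(x,0)+Ah(\bar x)\,\omega(x,1)\big),\tag{5}$$
$$h(\bar z)\mu(z)=\tau^{-1}d\big(-Bh(\bar z)\,e_0(z)+Ah(\bar z)\,e_1(z)\big).\tag{6}$$

## 3. Cycles, and the proof of Theorem B

For $k\ge2$, $c\in\{0,1\}^{\mathbb Z/k}$ and multipliers $h_j\in\mathcal O$, put
$$I=\int_{\mathbb H^k}\prod_jh_j(\bar z_j)\,\omega(z_j,c_j)\,\omega(z_j,z_{j+1}),\qquad J=\tau^{-k}\int_{(0,1)^k}\prod_jh_j(t_j)K_{c_j}(t_j,t_{j+1})\,dt.$$
The integral $J$ converges absolutely. To see this, order the variables. Where the integrand is nonzero, the smallest variable does not carry $1/t$ and the largest does not carry $1/(1-t)$. Such iterated integrals converge, also with logarithmic factors.

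**Proposition 2.** $I=J$.

*Proof.* We use induction on $k$.

**The case $k=2$.** Call the vertices $x,z$ and their multipliers $g,h$. If $c_x=c_z$, then $J=0$, and $I=0$ by Lemma 1. Otherwise we may assume $c_x=1$ and $c_z=0$. Lemma 1 gives
$$I=-\int_{\mathbb H}g(\bar x)F(x,\bar x)\,\mu(x),\qquad F(x,w)=\int_0^whe_x .$$

On the closed lower half-plane, the functions
$$\Big(\frac{w}{w-i\epsilon}\cdot\frac{w-1}{w-1-i\epsilon}\cdot\frac1{1+i\epsilon w}\Big)^3$$
have modulus at most 1. Away from $0$ and $1$ they tend to 1 as $\epsilon\downarrow0$. Multiply $g$ and $h$ by them and apply dominated convergence to $I$ and $J$. This lets us assume that $h$ and $g_a=g/(w-a)$, for $a=0,1$, are continuous on the closed half-plane and $O((1+|w|)^{-2})$.

For $x\in\mathbb C\setminus\{0\}$, put $w=x^-$ and
$$Q_a(x)=\tau^{-2}\int_{0<s<t<1}\frac{w^2\,g_a(tw)\,h(sw)}{sw-x}\,ds\,dt .$$
We have $|sw-x|\ge(1-s)|x|$, and $(1-s)^{-1}$ is integrable on the triangle. Thus $Q_a$ is continuous, and it is $O(|x|)$ near $0$. Splitting the triangle at $s=\frac12$ shows that $Q_a=O(|x|^{-1})$ at infinity.

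On the lower half-plane $w=x$, so $Q_a$ is holomorphic there. On $\mathbb H$ we have $Q_a(x)=\int_0^{\bar x}g(t)F(x,t)e_a(t)$. By (4), it follows that
$$g(\bar x)F(x,\bar x)\mu(x)=d(Q_1e_0-Q_0e_1).$$
Now (2) gives
$$I=-Q_0(1)=\tau^{-2}\int_{0<s<t<1}\frac{g(t)h(s)}{t(1-s)}\,ds\,dt=J.$$

**The induction step.** Let $k\ge3$ and choose consecutive vertices $x\to z\to b$. Let $g,h$ be the multipliers of $x,z$, and let $u,s,v$ be the real variables attached to $x,z,b$. We vary $(c_x,c_z)=(c,a)$, keep all other data fixed, and write $I_{ca}$ and $J_{ca}$. Let $\langle\phi\rangle$ denote $J$ with the factor $K_c(u,s)K_a(s,v)$ replaced by $\phi(u,s,v)$.

Integrating out $z$ by Lemma 1 gives $I_{ca}=I'_{ca}+I''_{ca}$. In these two terms, the vertex $x$ carries respectively
$$g(\bar x)\,\omega(x,c)\,\omega(x,b)\int_{\bar x}^{\bar b}he_a\qquad\text{and}\qquad g(\bar x)\,\omega(x,c)\,\omega(x,a)\int_a^{\bar x}he_b .$$
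The form $he_a$ has a primitive in $\mathcal O$. So $I'_{ca}$ is a difference of two cycle integrals of length $k-1$. It converges absolutely, and hence so does $I''_{ca}$. By induction,
$$I'_{ca}=\Big\langle K_c(u,v)\,\frac{\mathbf 1_{u<s<v}-\mathbf 1_{v<s<u}}{s-a}\Big\rangle.\tag{7}$$

If $c=a$, then $I''_{ca}=0$, and the kernel in (7) equals $K_a(u,s)K_a(s,v)$. Thus $I=J$ whenever two consecutive $c_j$ are equal.

Next consider $I''_{01}+I''_{10}$. In this sum, $x$ carries
$$-g(\bar x)\mu(x)\int_0^1he_b=g(\bar x)\mu(x)\cdot\tau^{-1}\int_0^1\frac{h(s)\,ds}{b-s}.$$
The last factor depends only on $b$. Integrate out $x$ by (5), and continue backwards along the cycle until only $b$ remains. Wedging (5) on the left with $\omega(x,0)$ or $\omega(x,1)$ gives $\tau^{-1}(Ah)\mu$ or $\tau^{-1}(Bh)\mu$. So each of these $k-2$ steps applies $\tau^{-1}K_{c_j}$, where we identify kernels with their operators. Numbering the vertices so that $b=z_1$ and $x=z_{k-1}$, we obtain
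$$I''_{01}+I''_{10}=\tau^{1-k}\int_0^1h(s)\int_{b\in\mathbb H}\frac{f(\bar b)\mu(b)}{b-s}\,ds,\qquad f=h_1K_{c_1}\cdots h_{k-2}K_{c_{k-2}}\,g\in\mathcal O.$$
To justify exchanging the integrals over $s$ and $b$, note that $\int_0^1|h(s)|\,|b-s|^{-1}ds\le C(\operatorname{Im}b)^{-1/2}$ by Cauchy–Schwarz, while $\mu$ has density $\operatorname{Im}b/(\pi^2|b|^2|b-1|^2)$.

By (6) and (3), and since $Bf(0)=Af(1)=0$, the inner integral equals
$$\tau^{-1}\Big(\frac{Bf(s)}s+\frac{Af(s)}{1-s}\Big).$$
Together with (7), this gives
$$I''_{01}+I''_{10}=\Big\langle\frac{\mathbf 1_{v<s}}{s(1-v)}+\frac{\mathbf 1_{s<v}}{(1-s)v}\Big\rangle,\qquad I'_{01}+I'_{10}=-\Big\langle\frac{\mathbf 1_{v<s<u}}{s(1-v)}+\frac{\mathbf 1_{u<s<v}}{(1-s)v}\Big\rangle .$$
Adding these,
$$I_{01}+I_{10}=\Big\langle\frac{\mathbf 1_{u<s}\mathbf 1_{v<s}}{s(1-v)}+\frac{\mathbf 1_{s<u}\mathbf 1_{s<v}}{(1-s)v}\Big\rangle=J_{01}+J_{10}.$$
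So $I-J$ changes sign when two consecutive unequal $c_j$ are exchanged.

It remains to treat an alternating sequence $(c_j)$. Then $k\ge4$, and one exchange produces two equal neighbours. Hence $I=J$ in this case too. ∎

*Proof of Theorem B.* Let $T$ be a tree with $d$ internal vertices, and attach an edge from a point $x$ to its root. We claim that integration over the vertices of $T$ gives
$$\tau^{-d}\big(p_T(\bar x)\,\omega(x,0)+q_T(\bar x)\,\omega(x,1)\big).\tag{8}$$
This is clear for a leaf. For $T=[S,S']$ with root $z$, the forms (8) of $S$ and $S'$ multiply to $\tau^{1-d}f_T(\bar z)\mu(z)$, and (5) completes the induction. No signs arise, because every vertex contributes a 2-form and a 2-dimensional fibre.

For a wheel, substitute (8) for each $T_j$, expand, and apply Proposition 2.

For a tree with $n$ internal vertices, (6) gives
$$\tau^n\varpi(T)=\tau\int_{\mathbb H} f_T(\bar z)\mu(z)=\int_{\mathbb H}d\Theta,\qquad\Theta=p_T(z^-)e_0+q_T(z^-)e_1.$$
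In (2), the small circles contribute nothing, because $p_T(0)=q_T(1)=0$ and $p_T,q_T\in\mathcal O$. On the large circle, write $\Theta=(p_T+q_T)e_0+q_T(e_1-e_0)$. The integral of the second term tends to zero. The function $p_T+q_T$ has a limit at infinity, since its derivative is $-f_T/(w(1-w))$. The integral of the first term tends to that limit. ∎

## 4. Theorem A in arity two

### Identities on the unit interval

Put $\ell_0=A1=-\log t$ and $\ell_1=B1=-\log(1-t)$. Define
$$\alpha(f)=\int_0^1Bf\,\frac{dt}t=\int_0^1\ell_0f\,\frac{dt}{1-t},\qquad\beta(f)=\int_0^1Af\,\frac{dt}{1-t}=\int_0^1\ell_1f\,\frac{dt}t .$$
The *mirror symmetry* $t\mapsto1-t$ exchanges $A$ with $B$, $\ell_0$ with $\ell_1$, and $\alpha$ with $\beta$.

The moments $M_j(f)=\int_0^1t^{j-1}f\,dt$ satisfy
$$M_j(Af)=\frac1jM_j(f),\qquad M_j(Bf)=\frac1j\sum_{i=1}^jM_i(f).$$
Since $\beta(f)=\sum_{j\ge1}M_j(Af)$, we obtain Yamamoto's formula [Y, Corollary 1.3]:
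$$\beta\big(A^{k_1-2}BA^{k_2-1}\cdots BA^{k_r-1}1\big)=\zeta^\star(k_1,\dots,k_r).\tag{9}$$
The values $\zeta$ and $\zeta^\star$ of a given weight are related by a unitriangular integer matrix. Hence the numbers $\beta(U1)$, where $U$ runs through the words of length $n-2$ in $A,B$, generate $Z_n$.

Let $F_d$ be the group generated by the functions $\xi\cdot U1$, where $\xi\in Z_j$ and $U$ has length $d-j$, for $0\le j\le d$. Then $A$ and $B$ map $F_d$ to $F_{d+1}$, and $\alpha$ and $\beta$ map $F_d$ to $Z_{d+2}$.

Comparing derivatives and one endpoint value gives
$$\ell_1Bf=BBf+B(\ell_1f),\tag{10}$$
$$\ell_1Af=BAf+A(\ell_1f)-\beta(f),\tag{11}$$
$$\ell_0Bf=ABf+B(\ell_0f)-\alpha(f).\tag{12}$$
By (10), (11) and induction on word length, $\ell_1F_d\subset F_{d+1}$. By symmetry, also $\ell_0F_d\subset F_{d+1}$.

Integrating (10) against $dt/t$ gives
$$\beta(Bf)=\alpha(Bf)+\alpha(\ell_1f).\tag{13}$$

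Put $Y(f)=\int_0^1\ell_0\,BBf\,dt/t$. Identity (12), applied to $Bf$, reads
$$(\ell_0BBf)(t)=-\int_0^tBBf(s)\,\frac{ds}s+B(\ell_0Bf)(t).$$
Integrating against $dt/t$ yields
$$2Y(f)=\alpha(\ell_0Bf).\tag{14}$$

### Three families of wheels

For a word $U$, define a tree $T_U$ with $|U|+1$ internal vertices by
$$T_\emptyset=[0,1],\qquad T_{AU}=[0,T_U],\qquad T_{BU}=[1,T_U].$$
Then $f_{T_U}=U1$. Write $f=U1$. Theorem B gives
$$\tau^{|U|+3}\varpi(\mathrm{Wh}(0,T_U))=\beta(Af),\qquad\tau^{|U|+3}\varpi(\mathrm{Wh}(1,T_U))=-\alpha(Bf),\tag{15}$$
$$\tau^{|U|+4}\varpi(\mathrm{Wh}(0,1,T_U))=\alpha(\ell_1Af)-Y(f).\tag{16}$$
The two terms of (16) come from the regions $t_1<t_3<t_2$ and $t_3<t_1<t_2$. Corollary C follows from (9) and (15), with $U=A^{k_1-3}BA^{k_2-1}\cdots BA^{k_r-1}$.

Call a graph *special* if it is a product, possibly empty, of copies of $\mathrm{Wh}(0,1)$ and of the wheels in (15) and (16). Let $V_n\subset\mathbb R$ be generated by the numbers $\tau^n\varpi(\Gamma)$, for special $\Gamma$ with $n$ internal vertices. Then $V_aV_b\subset V_{a+b}$.

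**Proposition 3.** $Z_n\subset V_n$ *for all* $n\geq 0$.

*Proof.* The cases $n\le2$ follow from the empty graph and from $\tau^2\varpi(\mathrm{Wh}(0,1))=\zeta(2)$. Let $n\ge3$, argue by induction, and write $\equiv$ for congruence modulo $V_n$. We must show that $\beta(U1)\equiv0$ for every word $U$ of length $n-2$.

By induction, $Z_jZ_{n-j}\subset V_n$ for $0<j<n$. With (15), this gives
$$\beta(Af)\equiv\alpha(Bf)\equiv0\qquad(f\in F_{n-3}).\tag{17}$$
This settles the words that begin with $A$.

By (13) and (17), $\beta(Bf)\equiv\alpha(\ell_1f)$ for $f\in F_{n-3}$. If $n=3$ and $f=1$, then $\ell_1f=B1$, so $\beta(B1)\equiv0$ and we are done.

Let $n\geq4$. If $f=Bg$ with $g\in F_{n-4}$, then $\ell_1f\in BF_{n-3}$ by (10). Using (17) and mirror symmetry, we get
$$\beta(BBg)\equiv\alpha(AAg)\equiv0\qquad(g\in F_{n-4}).\tag{18}$$

Only the words that begin with $BA$ remain. Let $g=U'1$ with $|U'|=n-4$, and put
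$$X=\beta(BAg),\qquad X'=\alpha(ABg).$$
We prove three congruences.

*(i) $X\equiv Y(g)$.* We have seen that $X\equiv\alpha(\ell_1Ag)$. Now apply (16).

*(ii) $X'\equiv2Y(g)$.* By (14), (12) and (17),
$$2Y(g)=X'+\alpha(B(\ell_0g))-\alpha(g)\alpha(1)\equiv X'.$$

*(iii) $X\equiv X'$.* By (11) and (17),
$$X\equiv\alpha(\ell_1Ag)=\alpha(BAg)+\alpha(A(\ell_1g))-\beta(g)\alpha(1)\equiv\alpha(A(\ell_1g)).$$
If $g=1$, the right side is $X'$. If $g=Ag'$, then by (11) and (18) it equals
$$X'+\alpha(AA(\ell_1g'))-\beta(g')\alpha(A1)\equiv X'.$$
If $g=Bg'$, apply the previous case to the mirror image of $g$. Passing to the mirror image exchanges the numbers $X$ and $X'$.

Together these give $X\equiv X'\equiv2Y(g)\equiv2X$. Hence $X\equiv0$. ∎

Thus $L_n$ lies in the span of the weights of special graphs with $n$ internal vertices. The tree $[0,1]$ has weight $\frac12$, so its products with special graphs give $\frac12L_{n-1}$. With (1), we conclude that
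$$\widetilde L_n\subset W_n^\star\subset W_{n,2}\subset\widetilde L_n.$$
This proves Theorem A in arity two, using only Lie graphs.

**Examples.** By (16), the wheel $\mathrm{Wh}(0,1,[0,1])$ has weight $\zeta(3,1)/\tau^4=1/5760$. This is the generator of $\operatorname{Re}\widetilde L_4$ in [BPP, Table 1]. In weight 5, the wheel $\mathrm{Wh}(0,T_{BA})$ gives $\zeta^\star(3,2)=3\zeta(2)\zeta(3)-\frac92\zeta(5)$. Together with $\zeta(5)$ and $\zeta(2)\zeta(3)$, this produces the generator $\frac12\zeta(5)/\tau^5$ of the same table.

## 5. Theorem A in arities one and zero

**Upper bound.** Let $m\in\{0,1\}$. Fixing one internal point at $i$ identifies $\mathrm{Conf}_{n+1,m}$ with an open subset of $\mathbb H^n\times\mathbb R^m$. The reflection $z\mapsto-\bar z$ multiplies its orientation by $(-1)^{n+m}$. It takes each of the $2n+m$ propagators to minus its complex conjugate. So every weight of type $(n+1,m)$ satisfies $\overline\varpi=(-1)^n\varpi$.

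Complex conjugation acts by $(-1)^n$ on $L_n$ and by the opposite sign on $L_{n-1}$. Hence (1) improves to $W_{n+1,m}\subset L_n$.

This settles $n=1$. Also $W_{1,0}=W_{1,1}=\mathbb Z$. Assume from now on that $n\ge2$.

**Two facts from [ARTW].** First, a graph with at least two internal vertices has weight zero if one of them, $z$, is a sink. Indeed, after fixing another internal point at $i$, the integrand does not contain $d\bar z$.

Second, let $\Delta$ be a graph of type $(N,m)$ with $2N+m-3$ edges. By [ARTW, Theorems 1 and 3], the contributions of the codimension-one faces of $\mathrm{Conf}_{N,m}$ sum to zero. These contributions are as follows.

* A collision inside $\mathbb H$ contributes $\pm\varpi(\Delta/e)$ if exactly two points collide and they are joined by a single edge $e$. Otherwise it contributes zero.
* The collapse of a set $S$ of vertices to a real point contributes $\pm\varpi(\Delta|_S)\,\varpi(\Delta/S)$. It contributes zero if an edge leaves $S$, because $\omega(x,z)=0$ for real $x$.

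Here graphs with repeated edges, or with the wrong number of edges, have weight zero.

**From arity two to arity one.** Let $\Gamma$ be special, with $n$ internal vertices. Let $\Gamma'$ be $\Gamma$ with $0$ and $1$ exchanged. The reflection $z\mapsto1-\bar z$ gives $\varpi(\Gamma')=(-1)^n\overline{\varpi(\Gamma)}$. Since $\tau^n\varpi(\Gamma)$ is real, $\varpi(\Gamma')=\varpi(\Gamma)$.

Turn the boundary vertex $1$ of $\Gamma$ into an internal vertex $b$, and add one more internal vertex with edges to $0$ and $b$. The resulting graph $\Delta$ has type $(n+2,1)$ and $2n+2$ edges, so the face relation applies.

Consider a contributing real collapse $S$ with $s$ internal vertices. No edge leaves $S$. So $\Delta|_S$ has $2s-2$ edges if $b\in S$, and $2s$ edges otherwise. A nonzero weight requires $2s-1$ edges if $0\in S$, and $2s-2$ edges otherwise. Hence $0\notin S$ and $b\in S$. Since $b$ is a sink, $S=\{b\}$.

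Normalize the boundary point to $0$ and put $b=e^{i\phi}$. There are two faces with $S=\{b\}$, namely $\phi=0$ and $\phi=\pi$, and they have opposite orientations. The added vertex contributes $\frac12$ on the first and $-\frac12$ on the second. Their total contribution is
$$\pm\big(\tfrac12\varpi(\Gamma)+\tfrac12\varpi(\Gamma')\big)=\pm\varpi(\Gamma).$$
Contracting an edge that does not end at $b$ leaves $b$ a sink. The face relation therefore becomes
$$\varpi(\Gamma)=\sum_{e\text{ ending at }b}\pm\varpi(\Delta/e).\tag{19}$$
Each $\Delta/e$ has type $(n+1,1)$. Proposition 3 now gives $L_n\subset W_{n+1,1}$.

**From arity one to arity zero.** In a special graph, every internal vertex has a directed path to $0$. The same holds for each graph $\Gamma_1=\Delta/e$ in (19), because $b$ has been merged with a vertex that has such a path.

Take such a $\Gamma_1$ without repeated edges, and turn its boundary vertex into an internal vertex $a$. The resulting graph $\Delta_1$ has type $(n+2,0)$ and $2n+1$ edges, so the face relation applies again.

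Every nonempty set $S$ that no edge leaves contains the sink $a$. Hence the only contributing real collapse is $S=\{a\}$, and it contributes $\pm\varpi(\Gamma_1)$. Therefore
$$\varpi(\Gamma_1)=\sum_e\pm\varpi(\Delta_1/e)\in W_{n+1,0}.$$
By (19) and Proposition 3, $L_n\subset W_{n+1,0}$. This completes the proof of Theorem A. ∎

## References

Theorem numbers refer to the arXiv versions.

[ARTW] A. Alekseev, C. A. Rossi, C. Torossian, T. Willwacher, *Logarithms and deformation quantization*, Invent. Math. 206 (2016), 1–28; arXiv:1401.3200.

[Ba] K. Baba, *Kontsevich graphs associated with specific multiple zeta values*, arXiv:2606.25457.

[BPP] P. Banks, E. Panzer, B. Pym, *Multiple zeta values in deformation quantization*, Invent. Math. 222 (2020), 79–159; arXiv:1812.11649.

[K] M. Kontsevich, *Operads and motives in deformation quantization*, Lett. Math. Phys. 48 (1999), 35–72.

[Ri] K. Ritland, *Deformation quantization generates all multiple zeta values*, arXiv:2409.18450.

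[Ro] C. A. Rossi, *The explicit equivalence between the standard and the logarithmic star product for Lie algebras*, arXiv:1205.5512.

[S] O. Schnetz, *Graphical functions and single-valued multiple polylogarithms*, Commun. Number Theory Phys. 8 (2014), 589–675.

[Y] S. Yamamoto, *Multiple zeta-star values and multiple integrals*, arXiv:1405.6499.
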